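\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hk}{\widehat{\kappa}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}

\title[Mean exit time from an interval]{Mean exit time from a bounded interval for arbitrary L\'evy processes}
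\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every non-zero L\'evy process on the line the mean exit time from $(0,R)$, starting at $x$, lies between $\frac16\hV(x)V(R-x)$ and $\hV(x)V(R-x)$, where $V$ and $\hV$ are the renewal functions of the ladder heights. No scaling, moment, symmetry or regularity condition is imposed. The upper constant is optimal, and the lower one cannot be raised above $1/3$. For spectrally one-sided processes the optimal lower constant is $1/e$. We also express the mean exit time, up to absolute constants, through the L\'evy triplet and the argument of the characteristic exponent.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The mean exit time of a Markov process from a bounded open set is the Green potential of the constant $1$. It therefore controls all solutions of the Dirichlet problem with bounded right-hand side and zero exterior data, and in particular their decay at the boundary. For a L\'evy process in an interval, the natural candidates for the rates of decay at the two endpoints are the renewal functions $V$ and $\hV$ of the ascending and descending ladder heights. The corresponding two-sided estimate has been established under symmetry, and under scaling conditions. We show that it needs no hypothesis at all.

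Throughout, $X=(X_t)_{t\geq0}$ is a real L\'evy process which is not identically zero. Compound Poisson processes, and hence random walks, are allowed. We write $\E e^{i\xi X_t}=e^{-t\psi(\xi)}$, where
$$
\psi(\xi)=\sigma^2\xi^2-i\gamma\xi+\int_\R\big(1-e^{i\xi y}+i\xi y\ind_{\{|y|<1\}}\big)\nu(dy),
$$
and $\tau_D=\inf\{t>0:X_t\notin D\}$. Our main result, Theorem \ref{thm:main}, states that
\begin{equation}\label{eq:intro}
\tfrac16\,\hV(x)V(R-x)\leq \E^x\tau_{(0,R)}\leq \hV(x)V(R-x),\qquad 0<x<R.
\end{equation}
The functions $V$ and $\hV$ are defined in Section \ref{sec:fluct}. The same bounds hold for the discounted exit time, with any discount rate. The constant $1$ in \eqref{eq:intro} is best possible. If $X$ has jumps of at most one sign, then $1/6$ can be replaced by $1/e$, and this is again best possible. We do not determine the best lower constant for the class of all L\'evy processes; it lies in $[1/6,1/3]$ (Example \ref{ex:third}).

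Renewal functions are rarely computable, so we also give a form of the estimate that does not involve them (Theorem \ref{thm:explicit}):
\begin{equation}\label{eq:intro2}
\E^x\tau_{(0,R)}\approx\frac{1}{\sqrt{h_*(x)h_*(R-x)}}\,\exp\bigg(-\frac1\pi\int_{1/(R-x)}^{1/x}\arg\psi(z)\,\frac{dz}{z}\bigg).
\end{equation}
Here $h_*$ is Pruitt's function, recalled in \eqref{eq:h} below, and the comparability constants are absolute.

The closest earlier result is due to Grzywny \cite[Theorem 9]{G}. He assumes that $\E X_1=0$ and that, for some $\alpha>1$ and $\theta>0$,
\begin{equation}\label{eq:wlsc}
\Re\psi(\lambda\xi)\geq\theta\lambda^\alpha\Re\psi(\xi),\qquad \lambda\geq1,\ \xi>0,
\end{equation}
and obtains \eqref{eq:intro} with upper constant $2$ and an unspecified lower constant depending on $\alpha$ and $\theta$. These hypotheses force the paths to have unbounded variation and to oscillate. They are also in force in the applications given by Grzywny, Le\.zaj and Mi\'sta \cite{GLM}. The upper bound $\hV(x)V(R)$ is proved in \cite[Proposition 4]{G} for all processes other than compound Poisson ones. For symmetric processes, a two-sided estimate with absolute constants was found by Grzywny and Ryznar \cite[Proposition 3.5]{GR}; see also \cite{BGR}. Pruitt \cite{P} treated general processes started at the centre of the interval. For lattice walks, Uchiyama \cite[Lemma 2.1]{U} has related bounds on the time spent in $[0,R]$ before leaving the half-line, with a lower bound under regular variation. Exact formulas are available for stable and for spectrally one-sided processes, see \cite[Section 1]{G} and \cite[Chapter 8]{K}. We are not aware of an earlier two-sided estimate covering general non-symmetric processes.

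The lower bounds in \cite{GR,G} rest on the fixed-time estimates of the supremum from \cite{KMR}, which require control of $\P(X_t>0)$. We work at an independent exponential time instead. We show that at such a time the joint distribution function of the supremum and the absolute value of the infimum is comparable with the product of its marginals (Theorem \ref{thm:joint}). The upper bound comes from the classical recursion for inverses of finite Toeplitz matrices, due to Trench \cite{T} and to Gohberg and Semencul \cite{GS}. For the lower bound we turn the Wiener--Hopf factorization into a family of convolution inequalities for the law of the supremum. These are inverted by an auxiliary renewal process (Lemma \ref{lem:renewal}), and the only property of the kernel that we need is subadditivity.

For $r>0$ put
\begin{equation}\label{eq:h}
\begin{gathered}
h(r)=\frac{\sigma^2}{r^2}+\int_\R\Big(1\wedge\frac{y^2}{r^2}\Big)\nu(dy),\qquad
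\gamma_r=\gamma+\int_\R y\big(\ind_{\{|y|<r\}}-\ind_{\{|y|<1\}}\big)\nu(dy),\\
h_*(r)=h(r)+|\gamma_r|/r .
\end{gathered}
\end{equation}
Unless stated otherwise, $f\approx g$ means that $f/g$ lies between two positive \emph{absolute} constants. We write $\P^x$ for the law of the process started at $x$, and $\P=\P^0$. The argument of a complex number is the principal one, so that $|\arg\psi|\leq\pi/2$. It is defined for almost every $z$, since the zeros of $\psi$ form a discrete set. Integrals $\int_u^v$ are oriented.

\section{Fluctuation theory}\label{sec:fluct}

Fix $q>0$ and let $\zeta$ be an exponential random variable with rate $q$, independent of $X$. Set
$$
M=\sup_{t\leq\zeta}X_t,\qquad I=-\inf_{t\leq\zeta}X_t,\qquad J=X_\zeta+I,
$$
and
$$
F(b)=\P(M\leq b),\qquad \hF(a)=\P(I\leq a),\qquad p(a,b)=\P(I\leq a,\ M\leq b).
$$
For $\lambda\geq0$ let
\begin{align*}
\kappa(q,\lambda)&=\exp\bigg(\int_0^\infty\!\!\int_{[0,\infty)}\big(e^{-t}-e^{-qt-\lambda y}\big)\P(X_t\in dy)\frac{dt}{t}\bigg),\\
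\hk(q,\lambda)&=\exp\bigg(\int_0^\infty\!\!\int_{(0,\infty)}\big(e^{-t}-e^{-qt-\lambda y}\big)\P(-X_t\in dy)\frac{dt}{t}\bigg).
\end{align*}
The unequal treatment of $y=0$ matters only for compound Poisson processes. It ensures that Frullani's integral always gives $\kappa(q,0)\hk(q,0)=q$. We use the Wiener--Hopf factorization in the following form, valid for every L\'evy process (\cite[Theorem VI.5]{B}, \cite[Section 45]{S}): \emph{the variables $I$ and $J$ are independent, $J$ has the law of $M$, and}
$$
\E e^{-\lambda M}=\frac{\kappa(q,0)}{\kappa(q,\lambda)},\qquad \E e^{-\lambda I}=\frac{\hk(q,0)}{\hk(q,\lambda)}.
$$

The measure $U_q(dy)=\P(M\in dy)/\kappa(q,0)$ has Laplace transform $1/\kappa(q,\lambda)$. For $0<q<q'$ consider the finite positive measure
$$
\Lambda(dy)=\int_0^\infty(e^{-qt}-e^{-q't})\,\P(X_t\in dy)\frac{dt}{t}\qquad\text{on }[0,\infty).
$$
Comparing Laplace transforms we get $U_q=U_{q'}*\sum_{n\geq0}\Lambda^{*n}/n!\geq U_{q'}$. Thus, as $q\downarrow0$, the measures $U_q$ increase to a measure $U_0$ with Laplace transform $1/\kappa(0,\lambda)$, where $\kappa(0,\lambda)=\lim_{q\downarrow0}\kappa(q,\lambda)$. We define
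$$
V_q(r)=U_q([0,r)),\qquad V=V_0,\qquad r>0,\ q\geq0,
$$
and we define $\hV_q$ and $\hV$ in the same way from $I$ and $\hk$. These functions are strictly positive, and
\begin{equation}\label{eq:VF}
q\,\hV_q(a)V_q(b)=\hF(a-)F(b-),\qquad a,b,q>0.
\end{equation}
The finiteness of $V$ and $\hV$ is classical. It also follows from Theorem \ref{thm:main}, since mean exit times from bounded intervals are finite.

If $X$ is not compound Poisson, then $U_0$ is the potential measure of the ascending ladder height process \cite[Corollary VI.10]{B}. In that case the L\'evy measure of the infinitely divisible variable $M$ is diffuse by \cite[Proposition I.15]{B}, so the measures $U_q$ have no atoms in $(0,\infty)$. Hence $V$ and $\hV$ are exactly the renewal functions used in \cite{G}, with the same normalization.

We denote the passage times by
$$
T_y=\inf\{t\geq0:X_t>y\},\qquad \hT_y=\inf\{t\geq0:X_t<-y\}.
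$$
If $T$ is a stopping time of $X$, then, conditionally on $T<\zeta$, the path $(X_{T+t}-X_T)_{t\leq\zeta-T}$ is independent of $(X_t)_{t\leq T}$ and is distributed as $(X_t)_{t\leq\zeta}$. The variables $M,I,J$ computed from this shifted path are denoted by $M',I',J'$. Note also that $\P(T=\zeta)=0$.

The first lemma is standard (compare \cite[Proposition III.1]{B}). We include the proof to keep track of endpoints.

\begin{lemma}\label{lem:sub}
For $y\in\R$ and $r\geq0$,
\begin{equation}\label{eq:sub}
\P(y\leq I\leq y+r)\leq\hF(r),\qquad \P(y\leq I<y+r)\leq\hF(r-),
\end{equation}
and likewise for $M$ and $F$. Moreover, $V(r)\approx1/\kappa(0,1/r)$ and $\hV(r)\approx1/\hk(0,1/r)$ for $r>0$.
\end{lemma}

\begin{proof}
For $y\leq0$ the bounds \eqref{eq:sub} are obvious. Let $0<\varepsilon<y$ and $T=\hT_{y-\varepsilon}$. On $\{y\leq I\leq y+r\}$ we have, almost surely, $T<\zeta$ and $X_T\leq\varepsilon-y$, hence $I'\leq r+\varepsilon$. So this event has probability at most $\hF(r+\varepsilon)$. Letting $\varepsilon\downarrow0$ gives the first bound, and the second follows by approximating $r$ from below.

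Consequently $U_q([kr,(k+1)r))\leq V_q(r)$ for all $k\geq0$, and
$$
e^{-1}V_q(r)\leq\int_{[0,\infty)}e^{-y/r}U_q(dy)\leq V_q(r)\sum_{k\geq0}e^{-k}.
$$
It remains to let $q\downarrow0$. The proof for $\hV$ is the same.
\end{proof}

The next lemma is the source of our lower constants.

\begin{lemma}\label{lem:renewal}
Let $b>0$, let $g\colon[0,b]\to[0,\infty)$ be non-increasing and right-continuous, and let $\mu$ be a finite measure on $[0,b]$ such that
$$
\int_{[0,t]}g(t-s)\,\mu(ds)\leq c\qquad\text{for all }t\in[0,b].
$$
\begin{enumerate}
\item[(i)] If $g(u)+g(v)\geq g(0)$ whenever $u+v\leq b$, then $g(0)\mu([0,b])\leq3c$.
\item[(ii)] If $g(u)\geq(1-u/b)g(0)$ on $[0,b]$, then $g(0)\mu([0,b])\leq ec$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $g(0)=1$. Let $W_1,W_2,\dots$ be independent and uniform on $(0,1)$, and set
$$
Y_i=\inf\{u\in[0,b]:g(u)\leq W_i\},\qquad \inf\emptyset=\infty .
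$$
For $u\in[0,b]$ we have $Y_i\leq u$ if and only if $g(u)\leq W_i$. Hence $\P(Y_i>u)=g(u)$, and in particular $Y_i>0$ almost surely. Let $S_0=0$ and $S_k=Y_1+\dots+Y_k$. For $r\in[0,b]$,
$$
\sum_{k\geq0}\E[g(r-S_k);S_k\leq r]=\sum_{k\geq0}\P(S_k\leq r<S_{k+1})=1.
$$
We take $r=b-s$, integrate against $\mu(ds)$, and apply the hypothesis with $t=b-S_k$:
\begin{equation}\label{eq:ren}
\mu([0,b])=\sum_{k\geq0}\E\bigg[\int_{[0,b-S_k]}g(b-S_k-s)\,\mu(ds);\,S_k\leq b\bigg]\leq c\sum_{k\geq0}\P(S_k\leq b).
\end{equation}

(i) Let $k\geq1$ and suppose that $S_k\leq b$. For distinct $i,j\leq k$ we have $Y_i+Y_j\leq b$, so
$$
W_i+W_j\geq g(Y_i)+g(Y_j)\geq1 .
$$
The numbers $|W_i-\frac12|$, $i\leq k$, are almost surely distinct. If $W_i<\frac12$ and $|W_j-\frac12|<|W_i-\frac12|$, then $W_i+W_j<1$. Therefore $W_i>\frac12$ for all $i\leq k$, except possibly for the index minimizing $|W_i-\frac12|$. The signs of $W_i-\frac12$ are independent, symmetric, and independent of the absolute values. Thus $\P(S_k\leq b)\leq2^{1-k}$, and the last sum in \eqref{eq:ren} is at most $1+\sum_{k\geq1}2^{1-k}=3$.

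(ii) We may replace $g$ by the smaller function $1-u/b$. Then the $Y_i$ are uniform on $(0,b)$ and $\P(S_k\leq b)=1/k!$.
\end{proof}

\section{Main results}

We first bound $p(a,b)$ from above and from below, and then pass to exit times. At a deterministic time the following inequality would be a case of Harris' inequality. Negative correlation, however, is in general destroyed by averaging over time, so a different argument is needed.

\begin{proposition}\label{prop:upper}
For all $a,b\geq0$ we have $p(a,b)\leq\hF(a)F(b)$.
\end{proposition}

\begin{proof}
\emph{Step 1: lattice walks.} Let $S$ be a random walk on $\Z$, and let $N$ be independent of $S$ with $\P(N=k)=(1-\rho)\rho^k$, $k\geq0$, where $0<\rho<1$. Put $M_S=\max_{k\leq N}S_k$ and $I_S=-\min_{k\leq N}S_k$. We claim that for integers $a,b\geq0$,
\begin{equation}\label{eq:lattice}
\P(I_S\leq a,\ M_S\leq b)\leq\P(I_S\leq a)\,\P(M_S\leq b).
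\end{equation}

For $D\subset\Z$ let
$$
G_D(x,y)=\sum_{k\geq0}\rho^k\,\P^x(S_0,\dots,S_k\in D,\ S_k=y).
$$
Let $n=a+b+1$ and $m(x)=\sum_yG_{\{0,\dots,n-1\}}(x,y)$. Then $m(-1)=0$, and the left side of \eqref{eq:lattice} equals $(1-\rho)m(a)$.

From now on $D=\{0,\dots,n\}$. Reversing the order of the increments gives $G_D(x,y)=G_D(n-y,n-x)$. We may therefore put, for $j,k\in D$,
$$
\begin{gathered}
u_j=G_D(0,j)=G_D(n-j,n),\qquad v_j=G_D(j,0)=G_D(n,n-j),\\
A_k=u_0+\dots+u_k,\qquad B_k=v_0+\dots+v_k .
\end{gathered}
$$
By the Markov property at the first visit to $z\in D$,
$$
G_D(x,y)=G_{D\setminus\{z\}}(x,y)+\frac{G_D(x,z)G_D(z,y)}{G_D(z,z)}.
$$
We sum this over $y$, once with $z=0$ and once with $z=n$. Since $G_D(0,0)=G_D(n,n)=u_0$, we obtain
$$
m(x-1)+\frac{v_xA_n}{u_0}=\sum_yG_D(x,y)=m(x)+\frac{u_{n-x}B_n}{u_0},\qquad x\in D.
$$
Summing over $x=0,\dots,a$ and using $n-a=b+1$, we arrive at
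\begin{equation}\label{eq:GS}
u_0\,m(a)=A_nB_a-B_n(A_n-A_b)=A_bB_a-(A_n-A_b)(B_n-B_a)\leq A_bB_a .
\end{equation}

Let $\Z_+=\{0,1,\dots\}$, let $H$ be the first $k\geq0$ with $S_k=0$, and put
$$
\ell_i=\E^i[\rho^H;\ H<\infty,\ S_0,\dots,S_H\in\Z_+].
$$
The ratio $v_i/u_0$ is the same expectation with $D$ in place of $\Z_+$, so $v_i/u_0\leq\ell_i$. Also $u_j\leq G_{\Z_+}(0,j)$. Splitting the path at the first time it attains its minimum, we get
$$
\P(I_S=i,\ S_N+I_S=j)=(1-\rho)\,\ell_i\,G_{\Z_+}(0,j),\qquad i,j\geq0 .
$$
In particular $I_S$ and $S_N+I_S$ are independent. By time reversal $S_N+I_S$ has the law of $M_S$. Now \eqref{eq:GS} yields
$$
(1-\rho)m(a)\leq\P(I_S\leq a,\ S_N+I_S\leq b)=\P(I_S\leq a)\,\P(M_S\leq b),
$$
which is \eqref{eq:lattice}.

\emph{Step 2: approximation.} For $\delta>0$ let $S$ be the walk on $\delta^2\Z$ whose increments are $X_{k\delta}-X_{(k-1)\delta}$ rounded down to this lattice, and let $N=\lfloor\zeta/\delta\rfloor$. Then $N$ is geometric and independent of $S$, so \eqref{eq:lattice} holds for all real $a,b\geq0$. For $k\leq N$ we have $|S_k-X_{k\delta}|\leq N\delta^2\leq\delta\zeta$. The paths of $X$ are right-continuous, and almost surely continuous at $\zeta$. Hence $(I_S,M_S)\to(I,M)$ almost surely as $\delta\to0$. This proves the assertion when $a$ and $b$ are continuity points of $\hF$ and $F$. Right-continuity extends it to all $a,b\geq0$.
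\end{proof}

For $a,b>0$ we introduce the events that the process leaves $[-a,b]$ before time $\zeta$ upwards, respectively downwards:
$$
E_+(a,b)=\Big\{T_b<\zeta,\ \inf_{t\leq T_b}X_t\geq-a\Big\},\qquad
E_-(a,b)=\Big\{\hT_a<\zeta,\ \sup_{t\leq\hT_a}X_t\leq b\Big\}.
$$
By right-continuity, $T_b<\hT_a$ on the first event and $\hT_a<T_b$ on the second. In particular they are disjoint.

\begin{proposition}\label{prop:lower}
For all $a,b>0$,
$$
p(a,b)\geq\frac{1-\P(E_+(a,b))}{3}\,\hF(a)F(b).
$$
If $I$ is exponentially distributed, then $3$ can be replaced by $e$.
\end{proposition}

\begin{proof}
Write $E=E_+(a,b)$ and $Z=X_{T_b}$, and let primes refer to the path after $T_b$. On $E$ we have $Z\geq b$ and $X_\zeta=Z-I'+J'$. Conditionally on $E$, the variables $Z$, $I'$, $J'$ are independent, and $I'$, $J'$ have distribution functions $\hF$, $F$. Up to a null set,
\begin{equation}\label{eq:split}
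\{I\leq a,\ M>b\}=E\cap\{I'-Z\leq a\}.
\end{equation}
Since $X_\zeta=J-I$, conditioning on $J$ and on $J'$ gives, for every $t\in\R$,
\begin{equation}\label{eq:conv}
\begin{aligned}
\P(I\leq a,\ M\leq b,\ X_\zeta\leq t)
&=\P(J-t\leq I\leq a)-\P(E,\ J'-t\leq I'-Z\leq a)\\
&=\int_{[0,\infty)}K(s-t)\,F(ds),
\end{aligned}
\end{equation}
where
$$
K(v)=\P(v\leq I\leq a)-\P(E,\ v\leq I'-Z\leq a).
$$
On the second event in the definition of $K$ we have $I\leq a$ by \eqref{eq:split}, and also $I\geq I'-Z\geq v$. Therefore $K\geq0$ on $\R$.

For $u\geq0$ put $g(u)=K(-u)$. By \eqref{eq:split},
\begin{equation}\label{eq:g}
g(u)=\hF(a)-\P(E,\ -u\leq I'-Z\leq a)=p(a,b)+\P(E,\ I'<Z-u).
\end{equation}
So $g$ is non-increasing and right-continuous. The left side of \eqref{eq:conv} is at most $p(a,b)$. Dropping the part $s>t$ of the integral, we obtain
\begin{equation}\label{eq:conv2}
\int_{[0,t]}g(t-s)\,F(ds)\leq p(a,b),\qquad 0\leq t\leq b.
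\end{equation}

We now apply Lemma \ref{lem:sub} to $I'$, conditionally on $E$ and $Z$. First,
\begin{equation}\label{eq:g0}
g(0)=\hF(a)-\P(E,\ Z\leq I'\leq Z+a)\geq\big(1-\P(E)\big)\hF(a).
\end{equation}
Second, if $u,v\geq0$ and $u+v\leq b$, then $u\leq Z-v$ on $E$, and hence
$$
g(0)-g(u)=\P(E,\ Z-u\leq I'<Z)\leq\P(E)\hF(u-)\leq\P(E,\ I'<Z-v)\leq g(v).
$$
In view of \eqref{eq:conv2}, Lemma \ref{lem:renewal}(i) gives $g(0)F(b)\leq3p(a,b)$. Together with \eqref{eq:g0} this is the first claim.

If $I$ is exponential, then $\hF$ is continuous, and it is concave on $[0,\infty)$ with $\hF(0)=0$. For $0\leq u\leq b\leq Z$ we get
$$
\hF(Z-u)\geq(1-u/Z)\hF(Z)\geq(1-u/b)\hF(Z).
$$
By \eqref{eq:g} it follows that $g(u)\geq(1-u/b)g(0)$, so Lemma \ref{lem:renewal}(ii) applies.
\end{proof}

\begin{theorem}\label{thm:joint}
For every L\'evy process and all $q,a,b>0$,
$$
\tfrac16\,\P(I\leq a)\,\P(M\leq b)\leq\P(I\leq a,\ M\leq b)\leq\P(I\leq a)\,\P(M\leq b).
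$$
If $X$ has no negative jumps or no positive jumps, then $1/6$ can be replaced by $1/e$.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{prop:upper}. One of the disjoint events $E_\pm(a,b)$ has probability at most $1/2$. If it is $E_+(a,b)$, the lower bound follows from Proposition \ref{prop:lower}. Otherwise we apply that proposition to $-X$, with $a$ and $b$ interchanged.

For the last assertion it suffices to consider $X$ without negative jumps. If $X$ is a subordinator, then $I=0$ and $p(a,b)=\hF(a)F(b)$. Otherwise $X=-y$ at time $\hT_y$ whenever this time is finite, and
$$
\E e^{-q\hT_y}=\P(I>y)=e^{-\Phi y},\qquad y\geq0,
$$
for some $\Phi\in(0,\infty)$, see \cite[Section VII.1]{B}. In particular $\hT_\varepsilon\to0$ in probability as $\varepsilon\downarrow0$. Fix $b>0$. Since $T_b>0$ almost surely,
$$
\eta_\varepsilon:=\P(T_b<\hT_\varepsilon)\to0\qquad\text{as }\varepsilon\downarrow0 .
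$$

For $y\geq0$ put
$$
d(y)=\P(I>y,\ M\leq b),\qquad w(y)=\P\Big(\hT_y<\zeta,\ \sup_{t\leq\hT_y}X_t\leq b\Big).
$$
The Markov property at $\hT_y$ gives
$$
d(y)=w(y)F(b+y),\qquad d(y)-d(y+\varepsilon)=w(y)\,p(\varepsilon,b+y).
$$
We have $\P(E_+(\varepsilon,b+y))\leq\eta_\varepsilon$, so the second part of Proposition \ref{prop:lower} implies
$$
d(y+\varepsilon)\leq d(y)\Big(1-\frac{1-\eta_\varepsilon}{e}\big(1-e^{-\Phi\varepsilon}\big)\Big).
$$
We iterate this $n$ times with $\varepsilon=a/n$, starting from $d(0)=F(b)$, and let $n\to\infty$. The result is $d(a)\leq F(b)e^{-\Phi a/e}$. By concavity of $s\mapsto1-e^{-s}$,
$$
p(a,b)=F(b)-d(a)\geq F(b)\big(1-e^{-\Phi a/e}\big)\geq e^{-1}F(b)\hF(a).\qedhere
$$
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be any L\'evy process on $\R$ which is not identically zero. Then, for $q\geq0$ and $0<x<R$,
$$
\tfrac16\,\hV_q(x)V_q(R-x)\leq\E^x\int_0^{\tau_{(0,R)}}e^{-qt}\,dt\leq\hV_q(x)V_q(R-x).
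$$
In particular,
$$
\tfrac16\,\hV(x)V(R-x)\leq\E^x\tau_{(0,R)}\leq\hV(x)V(R-x).
$$
If $X$ has no negative jumps or no positive jumps, then $1/6$ can be replaced by $1/e$.
\end{theorem}

\begin{proof}
Put $a=x$ and $b=R-x$. By translation we may start from $0$ and consider $\tau=\tau_{(-a,b)}$. For large $n$ let $\tau_n$ be the exit time from $[-a+1/n,b-1/n]$. These times increase to a limit $\tau_\infty\leq\tau$. By quasi-left-continuity, $X_{\tau_\infty}=\lim X_{\tau_n}\notin(-a,b)$ almost surely on $\{\tau_\infty<\infty\}$. Hence $\tau_\infty=\tau$ almost surely. For $q>0$ we get
$$
q\,\E\int_0^\tau e^{-qt}dt=\P(\tau>\zeta)=\lim_{n\to\infty}\P(\tau_n>\zeta)=\lim_{n\to\infty}p(a-1/n,\,b-1/n).
$$
The claims for $q>0$ now follow from Theorem \ref{thm:joint} and \eqref{eq:VF}. The case $q=0$ follows by monotone convergence.
\end{proof}

\section{Explicit estimates and examples}

We now remove the renewal functions from the estimate, and then test the constants. We use Pruitt's theorem \cite[Theorem 1]{P}, with the Gaussian term included in $h$ as in \cite{G}: for every non-zero L\'evy process,
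$$
\E\tau_{(-r,r)}\approx1/h_*(r),\qquad r>0.
$$
Combining it with Theorem \ref{thm:main} for $x=r$ and $R=2r$, we obtain the following.

\begin{corollary}\label{cor:pruitt}
For every non-zero L\'evy process, $V(r)\hV(r)\approx1/h_*(r)$, $r>0$.
\end{corollary}

The lower bound here is contained in \cite[Corollary 5]{G}. The matching upper bound is proved there under \eqref{eq:wlsc} and $\E X_1=0$.

The first step of the next proof is a version of the Baxter--Donsker formula \cite{BD}; see also \cite{Kw}. We derive it in the form we need.

\begin{theorem}\label{thm:explicit}
For every non-zero L\'evy process and all $a,b>0$,
$$
\E\tau_{(-a,b)}\approx\hV(a)V(b)\approx\frac{1}{\sqrt{h_*(a)h_*(b)}}\exp\bigg(-\frac1\pi\int_{1/b}^{1/a}\arg\psi(z)\,\frac{dz}{z}\bigg).
$$
\end{theorem}

\begin{proof}
The first comparison is Theorem \ref{thm:main}. Let
$$
L_q(a,b)=\log\big(\hk(q,1/a)\,\kappa(q,1/b)\big),\qquad q\geq0 .
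$$
For $q>0$ the definitions of $\kappa$ and $\hk$ give
$$
L_q(a,b)=\int_0^\infty\big(e^{-t}-e^{-qt}\,\E f(X_t)\big)\frac{dt}{t},
$$
where $f(y)=e^{-y/b}$ for $y\geq0$ and $f(y)=e^{y/a}$ for $y<0$. The Fourier transform of $f$,
$$
k(z)=\int_\R e^{-izy}f(y)\,dy=\frac{b}{1+ibz}+\frac{a}{1-iaz}=\frac{a+b}{(1+ibz)(1-iaz)},
$$
is integrable. By Fourier inversion,
$$
\frac1{2\pi}\int_\R k(z)\,dz=f(0)=1,\qquad \E f(X_t)=\frac1{2\pi}\int_\R k(z)e^{-t\psi(z)}dz .
$$
If $\Re w\geq q$, then $\int_0^\infty(e^{-t}-e^{-tw})t^{-1}dt=\log w$, and the integral of the modulus of the integrand is at most $c_q\log(2+|w|)$. Since $|\psi(z)|=O(1+z^2)$, Fubini's theorem applies and yields
$$
L_q(a,b)=\frac1{2\pi}\int_\R k(z)\log(q+\psi(z))\,dz .
$$

Put $P_r(z)=r/(1+r^2z^2)$ and $Q_r(z)=r^2z/(1+r^2z^2)$, so that $k=P_a+P_b-i(Q_b-Q_a)$. As $\psi(-z)=\overline{\psi(z)}$, we get
$$
L_q(a,b)=\frac1\pi\int_0^\infty(P_a+P_b)\log|q+\psi|\,dz+\frac1\pi\int_0^\infty(Q_b-Q_a)\arg(q+\psi)\,dz .
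$$
Using this identity also for the pairs $(a,a)$ and $(b,b)$, we see that the first term equals $\frac12L_q(a,a)+\frac12L_q(b,b)$. The function $Q_b-Q_a$ is integrable and the argument is bounded, so we may let $q\downarrow0$:
\begin{equation}\label{eq:L0}
L_0(a,b)=\tfrac12L_0(a,a)+\tfrac12L_0(b,b)+\frac1\pi\int_0^\infty\big(Q_b(z)-Q_a(z)\big)\arg\psi(z)\,dz .
\end{equation}
For every $r>0$,
$$
\int_0^\infty\big|Q_r(z)-z^{-1}\ind_{\{z>1/r\}}\big|\,dz=\log2 .
$$
Hence the last term of \eqref{eq:L0} differs from $\frac1\pi\int_{1/b}^{1/a}\arg\psi(z)\,z^{-1}dz$ by at most $\log2$. Finally, $\hV(a)V(b)\approx e^{-L_0(a,b)}$ by Lemma \ref{lem:sub}, and therefore $e^{-L_0(r,r)}\approx1/h_*(r)$ by Corollary \ref{cor:pruitt}.
\end{proof}

Dividing by $\hV(s)V(s)$, we also get an explicit estimate of the growth of the renewal function of an arbitrary process:
$$
\frac{V(r)}{V(s)}\approx\sqrt{\frac{h_*(s)}{h_*(r)}}\,\exp\bigg(-\frac1\pi\int_{1/r}^{1/s}\arg\psi(z)\,\frac{dz}{z}\bigg),\qquad r,s>0 .
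$$
For symmetric $X$ we have $\arg\psi=0$ and $h_*=h$, so \eqref{eq:intro2} reduces to the known estimate $\E^x\tau_{(0,R)}\approx(h(x)h(R-x))^{-1/2}$ of \cite{GR,BGR}. The first example is covered neither by that result nor by \cite{G}.

\begin{example}
Let $\psi(\xi)=|\xi|^\alpha-i\gamma\xi$, where $\gamma>0$, $0<\alpha\leq2$ and $\alpha\neq1$. In this example the constants depend on $\alpha$ only. Put $\omega(r)=\max\{1,\gamma r^{\alpha-1}\}$. Then $h_*(r)\approx r^{-\alpha}\omega(r)$ and $\arg\psi(z)=-\arctan(\gamma z^{1-\alpha})$ for $z>0$. The function $\arctan u-\frac\pi2\ind_{\{u>1\}}$ is integrable on $(0,\infty)$ with respect to $du/u$. So the exponential factor in Theorem \ref{thm:explicit} is comparable with $(\omega(a)/\omega(b))^{1/(2-2\alpha)}$. Thus, uniformly in $\gamma$, $x$ and $R$,
$$
\E^x\tau_{(0,R)}\approx x^{\alpha/2}(R-x)^{\alpha/2}\,\omega(x)^{\frac{\alpha}{2-2\alpha}}\,\omega(R-x)^{-\frac{2-\alpha}{2-2\alpha}} .
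$$
\end{example}

\begin{example}[The constants $1$ and $1/e$ are optimal]
For subordinators $I=0$, so the upper bound in Theorem \ref{thm:main} is an equality.

Now let $X$ have no positive jumps and $\E X_1=0$. Put $\varphi(\lambda)=\log\E e^{\lambda X_1}$, and let $W$ be the scale function, that is, the continuous function on $[0,\infty)$ with Laplace transform $1/\varphi$. Let $\Phi$ be the positive solution of $\varphi(\Phi)=q$. The explicit Wiener--Hopf factors \cite[Section VII.1]{B} give
$$
\frac{1}{\kappa(q,\lambda)\hk(q,\mu)}=\frac{\E e^{-\lambda M}\,\E e^{-\mu I}}{q}=\frac{\Phi-\mu}{(\Phi+\lambda)(q-\varphi(\mu))}\longrightarrow\frac{\mu}{\lambda\varphi(\mu)}\qquad\text{as }q\downarrow0 .
$$
Hence $\hV(x)V(R-x)=W(x)(R-x)$.

First take $\varphi(\lambda)=\lambda^\alpha$ with $1<\alpha<2$. Then $W(x)=x^{\alpha-1}/\Gamma(\alpha)$, and by \cite[Theorem 8.7]{K},
$$
\E^x\tau_{(0,R)}=\frac{W(x)}{W(R)}\int_0^RW(y)\,dy-\int_0^xW(y)\,dy=\frac1\alpha\,W(x)(R-x).
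$$
Letting $\alpha\downarrow1$, we see that the upper constant $1$ is optimal even within the class considered in \cite{G}.

Next take $X_t=t-N_t$, where $N$ is a Poisson process of rate one. Then $\varphi(\lambda)=\lambda-1+e^{-\lambda}$ and $W(x)=e^x$ on $[0,1]$. Any jump takes the process out of $(0,1)$, so $\E^x\tau_{(0,1)}=1-e^{-(1-x)}$. Consequently
$$
\frac{\E^x\tau_{(0,1)}}{\hV(x)V(1-x)}=\frac{1-e^{-(1-x)}}{e^x(1-x)}\longrightarrow\frac1e\qquad\text{as }x\uparrow1 .
$$
\end{example}

\begin{example}[In general the lower constant is at most $1/3$]\label{ex:third}
Let $0<\varepsilon<1$, and let $X$ be the compound Poisson process of rate one whose jumps equal $1$ or $-(1-\varepsilon)$, each with probability $1/2$. Take $a=1-\varepsilon$ and $b=1$. The first jump leaves $(-a,b)$, so $\E\tau_{(-a,b)}=1$.

By \eqref{eq:VF} and the Wiener--Hopf factorization, $\hV_q(a)V_q(b)=q^{-1}\P(I<a,\ J<b)$. Letting $q\downarrow0$ we obtain
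$$
\hV(a)V(b)=\sum_{k\geq0}\P\Big(\min_{j\leq k}S_j>-a,\ \ S_k-\min_{j\leq k}S_j<1\Big),
$$
where $S$ is the jump chain. Write $S_k=Z_k+\varepsilon D_k$, where $Z$ is a simple random walk and $D_k$ counts its downward steps up to time $k$. For $k\geq1$ let
$$
C_k=\Big\{Z_1=1,\ \ Z_k=\min_{j\leq k}Z_j\geq-1\Big\}.
$$
On $C_k$, if $Z_j=-1$ for some $j\leq k$, then $D_j\geq2$. Hence $\min_{j\leq k}S_j>-a$. Moreover $S_k-\min_{j\leq k}S_j\leq k\varepsilon$ on $C_k$. So the $k$-th term of the series is at least $\P(C_k)$ as soon as $k\varepsilon<1$.

After a first step upwards, $Z$ makes on average two visits to $0$ before reaching $-1$, and then two visits to $-1$ before reaching $-2$. Therefore $\sum_{k\geq1}\P(C_k)=\frac12(2+2)=2$. Adding the term $k=0$, we conclude that
$$
\liminf_{\varepsilon\downarrow0}\hV(a)V(b)\geq3 .
$$
Thus no constant larger than $1/3$ can replace $1/6$ in Theorem \ref{thm:main}. In particular, the constant $1/e$ does not extend to processes with jumps of both signs.
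\end{example}

\end{document}
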